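\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{eg}[thm]{Example}
\newtheorem{rema}[thm]{Remark}

\newcommand{\Fb}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Ko}{\mathcal{K}}
\newcommand{\Gr}{\mathcal{G}}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\Tr}{Tr}

\title[Non-Archimedean dimensions by counting matrices]
{Non-Archimedean spherical dimensions\\ by counting matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20G25, 20C15, 05E30}

\begin{document}

\begin{abstract}
We give an elementary proof of the Onn--Stokman formula for the dimensions of the
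irreducible constituents of the Grassmann representation of $\mathrm{GL}_d(\OO)$, where
$\OO$ is the ring of integers of an arbitrary non-Archimedean local field. The
Grassmannian fibres over the Grassmannian of the residue field, and each fibre is
parametrized by an additive group of matrices. The characters of this group express every
dimension as a difference of two matrix counts. No special functions or limit transitions
are needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Fb$ be a non-Archimedean local field with ring of integers $\OO$ and maximal ideal
$\pp=\pi\OO$, and let $n\leq d/2$. The \emph{Grassmann representation} of
$\Ko=\mathrm{GL}_d(\OO)$ is the space of locally constant functions on the set of
$n$-dimensional subspaces of $\Fb^d$. By work of Hill \cite{Hill} and of Bader and Onn
\cite{BO1}, it is a multiplicity free sum of irreducible representations $V_\lambda$, one
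for each partition $\lambda$ with at most $n$ parts. Onn and Stokman
\cite[Theorem 4.5]{OS} found a product formula for $\Dim(V_\lambda)$. The purpose of this
paper is to give a short proof of that formula, for all $\Fb$, $d$, $n$ and $\lambda$.

The proof in \cite{OS} starts from Onn's identification \cite{O} of the zonal spherical
functions with $q=0$ limits of multivariable little $q$-Jacobi polynomials. It requires
the norms of these polynomials and their values at the origin. Both are obtained as limits
of formulas for Macdonald--Koornwinder polynomials, which come from the theory of double
affine Hecke algebras \cite{Sa}. The resulting product is then specialized to $q=0$ and
simplified. Bader and Onn remark in \cite[\S1.2]{BO2} that no other direct computation of
the dimensions was known. We have not found one in the later literature; the recent paper
of Lavi \cite{L}, where the dimensions serve as spectral multiplicities, quotes them from
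\cite{OS}.

We derive the formula from the following identity. Suppose that $\lambda$ has $r\geq1$
nonzero parts, and let $\nu$ be obtained by deleting the first column of $\lambda$. Then
\begin{equation}\label{difference}
\Dim(V_\lambda)=\binom{d}{r}_{\!Q}N_r(\nu)-\binom{d}{r-1}_{\!Q}N_{r-1}(\nu),
\qquad Q=|\OO/\pp|.
\end{equation}
Here $N_m(\nu)$ counts the $m\times(d-m)$ matrices over $\OO/\pp^k$, for any
$k\geq\lambda_1$, whose columns generate a module of type $\nu$. To prove
\eqref{difference} we consider the indicator functions of the conditions ``$z$ contains
$x$'' on a finite Grassmannian. On a fibre over the Grassmannian of the residue field they
become indicator functions of cosets in a group of matrices. Their span therefore has a
basis of characters, and these can be counted. Beyond textbook algebra, the only input is
the theorem of \cite{BO1} by which the representations $V_\lambda$ are defined.

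Several ingredients have precedents. The triangular family of invariant functions in Lemma
\ref{span} is the cellular basis of \cite{BO1}, and that lemma is a form of the cellular
structure found in \cite{Hill,BO1}; we include its proof. Subtracting consecutive
Grassmannians is the classical method over a finite field, see \cite{Du} and
\cite[\S4.3]{OS}. Also over a finite field, Fourier analysis on matrices graded by rank
goes back to Delsarte \cite{De}, and characters of additive groups have been applied to
Grassmannians in, for instance, \cite{Sr} and \cite{KMS}. To our knowledge the new points
are the fibrewise count of Lemma \ref{fourier} and the resulting identity
\eqref{difference}.

Section \ref{grassmann} recalls the definition of $V_\lambda$ and states the dimension
formulas. In Section \ref{incidence} we prove \eqref{difference}, and in Section
\ref{explicit} we evaluate its right hand side. The Archimedean and quantum dimensions in
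\cite{OS} are accessible through Weyl's formula, see Remark \ref{weyl}. The results of
\cite{OS} on the $q$-Jacobi polynomials themselves are neither used nor reproved here.

\medskip
\noindent
{\bf Notations and conventions.}
All representations are complex. We put $t=Q^{-1}$ and
\[
(a;t)_j=\prod_{i=0}^{j-1}(1-at^i),\qquad (t)_j=(t;t)_j,\qquad
\binom{d}{m}_{\!Q}=Q^{m(d-m)}\frac{(t)_d}{(t)_m(t)_{d-m}}.
\]
The last expression is the number of $m$-dimensional subspaces of $(\OO/\pp)^d$. Let
$\Lambda_m$ be the set of partitions with at most $m$ parts, and let
$k^m=(k,\ldots,k)\in\Lambda_m$. Inclusion of Young diagrams is denoted by $\subseteq$. A
partition $\lambda$ has size $|\lambda|$ and conjugate $\lambda'$, and $\bar\lambda$ is
$\lambda$ with its first column deleted, so that $\bar\lambda_i=\max(\lambda_i-1,0)$.

A finite $\OO$-module $x$ has \emph{type} $\lambda$ if
$x\simeq\bigoplus_i\OO/\pp^{\lambda_i}$. We use the following standard facts, see
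\cite[Chapter II]{M}. If $x$ has type $\lambda$, then its submodules have types contained
in $\lambda$, the module $\pi x$ has type $\bar\lambda$, and the Pontryagin dual of $x$
has type $\lambda$. The quotient $x/\pi x$ and the \emph{socle}
$\{v\in x\,|\,\pi v=0\}$ have dimension $\lambda_1'$ over $\OO/\pp$. The number of
automorphisms of $x$ is \cite[II (1.6)]{M}
\begin{equation}\label{aut}
a_\lambda=\prod_{j\geq1}Q^{(\lambda_j')^2}(t)_{\lambda_j'-\lambda_{j+1}'}.
\end{equation}

\section{The Grassmann representation}\label{grassmann}

\subsection{Irreducible constituents}

Let $k\geq1$ and $R=\OO/\pp^k$. Write $\Gr(\mu)$ for the set of submodules of $R^d$ of
type $\mu$, and $\CC(\Gr(\mu))$ for the corresponding permutation representation of $\Ko$.
Thus $\Gr(k^m)$ is the transitive $\Ko$-set of free submodules of rank $m$. The Grassmann
representation is the increasing union, over $k$, of the spaces $\CC(\Gr(k^n))$. Its
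constituents are labeled by means of the following theorem, see \cite[Theorem 1]{BO1} and
\cite[\S2]{BO2}.

\begin{thm}[Bader--Onn]\label{label}
Let $m\leq d/2$. There are pairwise inequivalent irreducible $\Ko$-representations
$V_\lambda$ \textup{(}$\lambda\subseteq k^m$\textup{)} such that
\begin{enumerate}
\item $\CC(\Gr(k^m))=\bigoplus_{\lambda\subseteq k^m}V_\lambda$,
\item for $\lambda,\mu\subseteq k^m$, the representation $V_\lambda$ occurs in
$\CC(\Gr(\mu))$ if and only if $\lambda\subseteq\mu$.
\end{enumerate}
\end{thm}

The representation denoted $V_\lambda^{\Fb}$ in \cite{OS} is by definition this
$V_\lambda$, for $m=n$ and any $k\geq1$ with $\lambda\subseteq k^n$. We may therefore keep
$k$ fixed from now on.

The labeling does not depend on $m$ (this is also noted in \cite{L}). Indeed, let
$m\leq n\leq d/2$ and $\lambda\subseteq k^m$. By (2), the constituent of $\CC(\Gr(k^n))$
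labeled $\lambda$ occurs in $\CC(\Gr(k^m))$, where it has some label $\kappa$. Each of
$\lambda$ and $\kappa$ is the smallest $\mu\subseteq k^m$ for which this representation
occurs in $\CC(\Gr(\mu))$. Hence $\kappa=\lambda$.

\subsection{Dimension formulas}

For $\lambda\in\Lambda_n$ put
\[
(\rho,\lambda)=\sum_{i=1}^n(n-i)\lambda_i,\qquad
\left[{n\atop\partial\lambda'}\right]_t=
\frac{(t)_n}{(t)_{n-\lambda_1'}\prod_{j\geq1}(t)_{\lambda_j'-\lambda_{j+1}'}}.
\]
Our goal is the following theorem, stated as in \cite[Theorem 4.5]{OS}.

\begin{thm}[Onn--Stokman]\label{main}
For $n\leq d/2$ and $\lambda\in\Lambda_n$,
\begin{equation}\label{OSformula}
\Dim(V_\lambda)=t^{-(d-2n+1)|\lambda|-2(\rho,\lambda)}
\left[{n\atop\partial\lambda'}\right]_t
\frac{(t^{d-\lambda_1'-\lambda_2'+2};t)_{\lambda_1'+\lambda_2'}}
{(t^{n-\lambda_1'+1};t)_{\lambda_1'}}\,
\frac{1-t^{d-2\lambda_1'+1}}{1-t^{d+1}}.
\end{equation}
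\end{thm}

As in the introduction, let $N_m(\nu)$ be the number of $m\times(d-m)$ matrices over $R$
whose columns generate a submodule of $R^m$ of type $\nu$. Put
\[
S_m(\nu)=\binom{d}{m}_{\!Q}N_m(\nu).
\]
We deduce Theorem \ref{main} in Section \ref{explicit} from the next proposition, which is
proved in Section \ref{incidence}.

\begin{prop}\label{sum}
Let $0\leq m\leq d/2$ and let $\nu$ be a partition with $\nu_1<k$. Then
\[
\sum_{\lambda\in\Lambda_m:\ \bar\lambda=\nu}\Dim(V_\lambda)=S_m(\nu).
\]
\end{prop}

A partition $\lambda$ is determined by $\bar\lambda$ and by its number $r$ of nonzero
parts. Subtracting the case $m=r-1$ from the case $m=r$ therefore gives
\eqref{difference}.

\section{Incidence functions}\label{incidence}

Fix $1\leq m\leq d/2$ and $\nu\subseteq(k-1)^m$, and put
$\mu=(\nu_1+1,\ldots,\nu_m+1)\subseteq k^m$. For $\lambda\in\Lambda_m$ the conditions
$\lambda\subseteq\mu$ and $\bar\lambda\subseteq\nu$ are equivalent. Hence a module $x$
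which embeds in $R^m$ satisfies
\begin{equation}\label{column}
\type(x)\subseteq\mu\quad\Longleftrightarrow\quad\type(\pi x)\subseteq\nu.
\end{equation}
For a submodule $x\subseteq R^d$ let $c_x$ be the indicator function of
$\{z\in\Gr(k^m)\,|\,x\subseteq z\}$. We compute in two ways the dimension of the
subrepresentation
\[
U=\mathrm{span}\{c_x\,|\,\type(x)\subseteq\mu\}\subseteq\CC(\Gr(k^m)).
\]
We write $R^d=R^m\oplus R^{d-m}$ and take $z_0=R^m\oplus0$ as base point.

\begin{lem}\label{span}
$U=\bigoplus_{\lambda\subseteq\mu}V_\lambda$.
\end{lem}

\begin{proof}
The map $x\mapsto c_x$ is equivariant, so $U$ is a quotient of
$\bigoplus_{\kappa\subseteq\mu}\CC(\Gr(\kappa))$. By Theorem \ref{label}, $U$ is the sum
of some of the $V_\lambda$ with $\lambda\subseteq\mu$. By Frobenius reciprocity, the
stabilizer of $z_0$ has a one-dimensional space of fixed vectors in each $V_\lambda$. So
it suffices to show that the fixed vectors
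\[
f_\lambda=\sum_{x\subseteq z_0,\ \type(x)=\lambda}c_x\ \in U
\qquad(\lambda\subseteq\mu)
\]
are linearly independent. For $\kappa\subseteq\mu$ let $z_\kappa\in\Gr(k^m)$ be the graph
of the map
\[
R^m\to R^{d-m},\qquad v\mapsto(\pi^{\kappa_1}v_1,\ldots,\pi^{\kappa_m}v_m,0,\ldots,0).
\]
Then $z_\kappa\cap z_0$ has type $\kappa$, and $f_\lambda(z_\kappa)$ counts its submodules
of type $\lambda$. This number is $0$ unless $\lambda\subseteq\kappa$, and it is $1$ for
$\lambda=\kappa$. Thus the matrix $\bigl(f_\lambda(z_\kappa)\bigr)$ is unitriangular.
\end{proof}

\begin{lem}\label{fourier}
$\Dim(U)=\sum_{\kappa\subseteq\nu}S_m(\kappa)$.
\end{lem}

\begin{proof}
{\it Reduction to one fibre.}
Each $z\in\Gr(k^m)$ contains exactly one $\sigma\in\Gr(1^m)$, namely its socle. So the
$c_\sigma$ are the indicator functions of the fibres of the socle map
$\Gr(k^m)\to\Gr(1^m)$. There are $\binom dm_Q$ fibres, and $\Ko$ permutes them
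transitively. We have
\[
c_\sigma c_x=c_{\sigma+x},\qquad \pi(\sigma+x)=\pi x.
\]
If $\type(x)\subseteq\mu$ and $c_{\sigma+x}\neq0$, then $\sigma+x$ embeds in $R^m$, and
\eqref{column} gives $\type(\sigma+x)\subseteq\mu$. Hence $c_\sigma U\subseteq U$, and
$U=\bigoplus_\sigma c_\sigma U$ with summands of equal dimension. It remains to show that
$\Dim(c_\sigma U)=\sum_{\kappa\subseteq\nu}N_m(\kappa)$ when $\sigma$ is the socle of
$z_0$.

{\it Coordinates on the fibre.}
If $z$ has socle $\sigma$, then the projection $z\to R^m$ is injective on the socle, hence
injective, hence bijective. So the fibre consists of the graphs of those maps
$R^m\to R^{d-m}$ which vanish on the socle. These are the modules
\[
z(A)=\{(v,\pi Av)\,|\,v\in R^m\},\qquad A\in H,
\]
where $H$ is the additive group of $(d-m)\times m$ matrices over $R$. Pulling back along
the surjection $A\mapsto z(A)$ identifies $c_\sigma U$ with a space $W$ of functions on
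$H$.

The function $c_x$ vanishes on the fibre unless $x=\{(v,\pi A_0v)\,|\,v\in y\}$ for some
$A_0\in H$ and some submodule $y\subseteq R^m$. In that case $x\simeq y$, and
$x\subseteq z(A)$ if and only if $A-A_0$ vanishes on $w=\pi y$. So $c_x$ becomes the
indicator function of the coset
\[
A_0+H_w,\qquad H_w=\{A\in H\,|\,Aw=0\}.
\]
By \eqref{column}, the condition $\type(x)\subseteq\mu$ means that $\type(w)\subseteq\nu$.
Every submodule $w\subseteq R^m$ of such a type is killed by $\pi^{k-1}$, so it lies in
$\pi R^m$ and is of the form $\pi y$. Therefore $W$ is spanned by the indicator functions
of all cosets of all the subgroups $H_w$ with $\type(w)\subseteq\nu$. Equivalently, $W$ is
spanned by the characters of $H$ that are trivial on at least one of these subgroups.

{\it The characters.}
Choose an additive character $\psi$ of $R$ which is nontrivial on the minimal ideal
$\pi^{k-1}R$. Its kernel contains no nonzero ideal. Hence $\psi(a\cdot b)$ is a perfect
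pairing on $R^m$, for which the annihilator of a submodule $w$ is
$w^\perp=\{a\,|\,a\cdot w=0\}$. The characters of $H$ are thus indexed bijectively by the
$m\times(d-m)$ matrices $B$ over $R$, through
\[
\chi_B(A)=\psi\bigl(\Tr(AB)\bigr)=\prod_{i=1}^{d-m}\psi(a_i\cdot b_i),
\]
where the $a_i$ are the rows of $A$ and the $b_i$ are the columns of $B$. Now $H_w$
consists of the matrices with all rows in $w^\perp$, and $w^{\perp\perp}=w$. So $\chi_B$
is trivial on $H_w$ if and only if all columns of $B$ lie in $w$. Consequently $W$ has as
a basis those $\chi_B$ for which the columns of $B$ generate a module of type contained in
$\nu$. Their number is $\sum_{\kappa\subseteq\nu}N_m(\kappa)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sum}]
If $\nu$ has more than $m$ parts, both sides vanish. If $m=0$ and $\nu=0$, both sides
equal $1$. For $m\geq1$ the two lemmas give
\[
\sum_{\kappa\subseteq\nu}\ \ \sum_{\lambda\in\Lambda_m:\ \bar\lambda=\kappa}
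\Dim(V_\lambda)=\Dim(U)=\sum_{\kappa\subseteq\nu}S_m(\kappa)
\]
for every $\nu\subseteq(k-1)^m$. The proposition follows by induction on $|\nu|$.
\end{proof}

\section{Explicit dimension formulas}\label{explicit}

What is left is the standard count of matrices with a prescribed Smith normal form.

\begin{lem}\label{count}
Let $\nu_1<k$ and $s=\nu_1'\leq m\leq d/2$. Then
\[
S_m(\nu)=\frac{Q^{m(d-m)+d|\nu|}\,(t)_d}{a_\nu\,(t)_{m-s}\,(t)_{d-m-s}}.
\]
\end{lem}

\begin{proof}
Let $x$ be a module of type $\nu$ and let $j\geq s$. By Nakayama's lemma, a map $R^j\to x$
is surjective if and only if it is surjective onto the $s$-dimensional space $x/\pi x$.
So there are $Q^{j|\nu|}(t)_j/(t)_{j-s}$ surjections $R^j\to x$. By duality there are
equally many injections $x\to R^j$. A map $R^{d-m}\to R^m$ with image of type $\nu$
factors in exactly $a_\nu$ ways as a surjection onto $x$ followed by an injection. Hence
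\[
N_m(\nu)=\frac{1}{a_\nu}\cdot\frac{Q^{(d-m)|\nu|}(t)_{d-m}}{(t)_{d-m-s}}
\cdot\frac{Q^{m|\nu|}(t)_m}{(t)_{m-s}},
\]
and we multiply by $\binom dm_Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $\lambda=0$ both sides equal $1$. Let $0\neq\lambda\subseteq k^n$, and put
$r=\lambda_1'$, $s=\lambda_2'$ and $\nu=\bar\lambda$. By Lemma \ref{count},
\[
1-\frac{S_{r-1}(\nu)}{S_r(\nu)}
=1-t^{d-2r+1}\frac{1-t^{r-s}}{1-t^{d-r-s+1}}
=\frac{1-t^{d-2r+1}}{1-t^{d-r-s+1}}.
\]
This also holds for $r=s$, when $S_{r-1}(\nu)=0$. By \eqref{difference}, multiplication by
$S_r(\nu)$ gives $\Dim(V_\lambda)$. Inserting \eqref{aut} and using
$\nu_j'=\lambda_{j+1}'$, we obtain
\begin{equation}\label{short}
\Dim(V_\lambda)=Q^{\sum_{j\geq1}\lambda_j'(d-\lambda_j')}\,
\frac{(t)_d\,(1-t^{d-2r+1})}
{(t)_{d-r-s+1}\prod_{j\geq1}(t)_{\lambda_j'-\lambda_{j+1}'}}.
\end{equation}
This is \eqref{OSformula}. Indeed, summing $d+1-2i$ over the boxes $(i,j)$ of $\lambda$,
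first by columns and then by rows, gives
\[
\sum_{j\geq1}\lambda_j'(d-\lambda_j')=(d-2n+1)|\lambda|+2(\rho,\lambda),
\]
and the remaining factors agree because
\[
(t^{n-r+1};t)_r=\frac{(t)_n}{(t)_{n-r}},\qquad
\frac{(t^{d-r-s+2};t)_{r+s}}{1-t^{d+1}}=\frac{(t)_d}{(t)_{d-r-s+1}}.\qedhere
\]
\end{proof}

\begin{eg}
For $\lambda=1^r$ we have $\nu=0$ and $N_m(0)=1$, so \eqref{difference} is the classical
formula $\binom dr_Q-\binom d{r-1}_Q$. For a case with two columns take $d=4$ and
$n=k=Q=2$. Then $N_m(1^s)$ counts the binary $m\times(4-m)$ matrices of rank $s$, so
\[
S_1((1))=15\cdot7,\qquad S_2((1))=35\cdot9,\qquad S_2((1,1))=35\cdot6.
\]
The dimensions for $\lambda=0,(1),(1,1),(2),(2,1),(2,2)$ are therefore $1$, $14$, $20$,
$105$, $210$, $210$. Their sum is $560$, the number of free submodules of rank two in
$(\mathbb{Z}/4\mathbb{Z})^4$.
\end{eg}

\begin{rema}\label{weyl}
In the Archimedean and quantum settings highest weight theory is available. As observed in
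\cite[Remark 4.3]{OS}, the dimension formula for the complex Grassmannian
\cite[Proposition 4.2]{OS} is Weyl's formula for the weight
$(\lambda_1,\ldots,\lambda_n,0,\ldots,0,-\lambda_n,\ldots,-\lambda_1)$. After adding the
half sum of positive roots, the entries of this weight are $\pm\ell_i$, where
$\ell_i=\lambda_i+\frac{d+1}{2}-i$, and $\frac{d+1}{2}-n-j$ for $1\leq j\leq d-2n$. The
positive differences involving some $\pm\ell_i$ are $2\ell_i$, each occurring once, and
$\ell_i\pm\ell_{i'}$ ($i<i'$) and $\lambda_i+n-i+j$, each occurring twice. Substituting
the same list in the $q$-analogue of Weyl's formula gives the quantum dimensions of
\cite[Proposition 5.3]{OS}.
\end{rema}

\end{document}
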